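\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{attribution}{Attributions}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bsA}{\boldsymbol{A}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fraisse}{Fra{\"{\i}}ss{\'{e}}}

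\title{A short proof of the Ramsey-classification theorem for
topological Ramsey spaces from Fra\"{\i}ss\'{e} classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrinen, Mijares and Trujillo extended the Pudl\'ak-R\"odl Theorem to
topological Ramsey spaces built from \Fraisse\ classes with the Ramsey property
and the Order-Prescribed Free Amalgamation Property. A short proof of their
theorem is given. It uses ultrafilter limits and least supports, and needs
neither mixing and separating nor any infinite-dimensional Ramsey theorem. Their
Erd\H{o}s-Rado theorem for products is a by-product. The method also computes the
initial Tukey structures below selective Ramsey filters on these spaces,
correcting the original description when a class has several one-point
structures.
\end{abstract}

\maketitle

\section{Introduction}

Canonization theorems are the main tool for determining all Tukey types below a
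given ultrafilter. The prototype is the theorem of Pudl\'ak and R\"odl \cite{PR}
on equivalence relations on barriers, which extends the theorem of Erd\H{o}s and
Rado \cite{ER}. Todorcevic used it in \cite{RT} to show that Ramsey ultrafilters
are Tukey minimal. Dobrinen and Todorcevic \cite{DT14} then proved an analogue
for a new topological Ramsey space, and found a p-point with exactly one
nonprincipal Tukey type strictly below it.

In \cite{DMT}, Dobrinen, Mijares and Trujillo built topological Ramsey spaces
from products of \Fraisse\ classes. Their central result, the
Ramsey-classification theorem \cite[Theorem 38]{DMT}, canonizes the equivalence
relations on fronts of these spaces. Its proof has two long stages. The first is
an Erd\H{o}s-Rado theorem for products, obtained by rearranging amalgams one
pair of points at a time and then inducting on the number of factors. The second
passes to fronts by the mixing and separating method of Pr\"omel and Voigt
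\cite{PV1}, with fusion arguments and repeated use of the Abstract Nash-Williams
Theorem.

Both stages have close relatives. Finite canonization for single classes of
ordered structures is treated by Pr\"omel and Voigt \cite{PV2} and by
Ma\v{s}ulovi\'c \cite{Ma}. Vlitas \cite{Vl} gives an abstract form of the second
stage, which assumes one-step canonization as an axiom and again proceeds by
mixing. This suggests the following question.

\begin{question}
Can the Ramsey-classification theorem be derived directly from the Ramsey
property and free amalgamation?
\end{question}

We show that it can. After the definitions in Section \ref{sec.back}, each of the
two hypotheses is used for one lemma in Section \ref{sec.blocks}. The Ramsey
property gives a notion of ``almost every block'', and so of the germ of a
function on blocks. Free amalgamation shows that a germ is determined by its
orbit and its least support. In Section \ref{sec.canon} we label the nodes below
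a front recursively by orbits, and the supports assemble into the canonizing map.
This proves the main theorem, Theorem \ref{thm.main}, in ZFC, for finitely or
infinitely many classes. Products need no separate canonization argument, and the
order on an amalgam is never prescribed.

The remaining sections are applications. They give short derivations of the Tukey
and Rudin-Keisler structures of \cite[Theorems 60 and 67]{DMT}. The first of
these needs a correction when some class has more than one structure of size one
(Example \ref{ex.two}).

\begin{attribution}
Theorem \ref{thm.main} and Corollary \ref{cor.ER} are due to Dobrinen, Mijares
and Trujillo, as is Theorem \ref{thm.tukey} apart from the correction. Numbered
references to \cite{DMT} follow the arXiv version. Lemma \ref{lem.uf} is a form
of the fixed point property of Ramsey classes \cite{KPT}; see \cite{Zu} for its
treatment by ultrafilters. Least supports go back to Mostowski (see
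\cite[Chapter 4]{Je}), and Lemma \ref{lem.supp} is an ordered version of weak
elimination of imaginaries for free amalgamation classes \cite{MT,Co}. Taking
ultrafilter limits along a tree is a familiar way to prove partition theorems
(see \cite{To}), and an induction on levels also ends the proof in \cite{DT14}.
What is offered here is their combination through Proposition \ref{prop.compare}
and the labelling by orbits. Sections \ref{sec.red} and \ref{sec.init} follow the
strategy of \cite{RT,DT14,DMT} and adapt the continuity argument of \cite{DT11}.
\end{attribution}

\section{Background on the spaces, fronts, and canonical maps}\label{sec.back}

Fix $1\le J\le\om$ and \Fraisse\ classes $\cK_j$, $j\in J$, of finite ordered
relational structures with the Ramsey property. Call a tuple \emph{related} if it
satisfies some relation other than the order. We assume the following of each
$\cK_j$.

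\begin{itemize}
\item[(FA)] If $B,B'\in\cK_j$ intersect in a common nonempty substructure, then
they are substructures of a member of $\cK_j$ with universe $B\cup B'$ in which
every related tuple lies inside $B$ or inside $B'$.
\end{itemize}

The Order-Prescribed Free Amalgamation Property (OPFAP) of \cite{DMT} demands in
addition that the order on $B\cup B'$ can be specified in advance. So OPFAP
implies (FA).

Let $\cK$ be the class of finite disjoint unions $D=\bigsqcup_{j\in J}D_j$, where
each $D_j$ is empty or in $\cK_j$. The points of $D_j$ have \emph{sort} $j$, and
embeddings preserve sorts. Since each sort is ordered, there is at most one
isomorphism between two members of $\cK$. The class $\cK$ has the Ramsey property
by the usual product argument, credited in \cite{DMT} to Soki\'c. For two sorts
and $r$ colors, take $N_1\to(B_1)^{D_1}_r$ and then $N_0\to(B_0)^{D_0}_{r^m}$,
where $m$ is the number of copies of $D_1$ in $N_1$; for more sorts, iterate.

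Fix a \emph{generating sequence} $\bsA_0\sse\bsA_1\sse\cdots$ in $\cK$. Of the
conditions in \cite[Definition 15]{DMT} we need only that this is a chain of
substructures and that every member of $\cK$ embeds into some $\bsA_k$.

\begin{defn}
A \emph{block} is a pair $x=\langle n,S\rangle$ with $S\sse\bsA_n$, and $n$ is
its \emph{level}. It is a \emph{$D$-block} if $S\cong D$. In that case, for
$E\sse D$, we write $x\re E$ for $\langle n,S'\rangle$, where $S'$ is the image
of $E$ under the isomorphism $D\to S$. A block $\langle n,S\rangle$ is
\emph{inside} $\langle n',S'\rangle$ if $n=n'$ and $S\sse S'$.

A \emph{string} is a finite sequence of blocks with strictly increasing levels. A
block is \emph{above} a string if its level exceeds all levels of the string. A
block \emph{lies in} a sequence of blocks $X$ if it is inside a term of $X$, and
a sequence lies in $X$ if all its terms do. For a set $P$ of strings, $P|X$ is
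the set of members of $P$ lying in $X$.
\end{defn}

The space $\cR=\cR(\langle\bsA_k:k<\om\rangle)$ consists of the sequences
$X=\langle X(k):k<\om\rangle$ with strictly increasing levels in which $X(k)$ is
an $\bsA_k$-block. We write $Y\le X$ if $Y$ lies in $X$. The first $n$ terms of
$X$ form $r_n(X)$, and we put $\AR_n=\{r_n(X):X\in\cR\}$ and
$\AR=\bigcup_n\AR_n$. For $A\in\cR$, a set $\cF\sse\AR$ is a \emph{front on
$[\emptyset,A]$} if every $X\le A$ has an initial segment in $\cF$ and no member
of $\cF$ is a proper initial segment of another.

\begin{defn}[\cite{DMT}]
The \emph{projections} of $\bsA_k$-blocks are the maps $x\mapsto x\re I$, for
$I\sse\bsA_k$, and the \emph{trivial} projection $x\mapsto\langle\rangle$. Note
that $x\re\emptyset$ still records the level of $x$.

A map $\vp$ on a front is \emph{inner} if there are projections $\pi_s$ of
$\bsA_{|s|}$-blocks such that $\vp(b)$ is the string obtained by listing
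$\pi_{r_i(b)}(b(i))$, $i<|b|$, and omitting the entries $\langle\rangle$. It is
\emph{Nash-Williams} if no value of $\vp$ is a proper initial segment of another.
An equivalence relation $R$ on the front is \emph{canonical} if there is an inner
Nash-Williams map $\vp$ such that
$b\,R\,c\Longleftrightarrow\vp(b)=\vp(c)$.
\end{defn}

\section{Canonical equivalence relations on blocks}\label{sec.blocks}

The goal of this section is Proposition \ref{prop.compare}, which says when two
functions take the same value inside a typical block. We begin with the meaning
of ``typical''.

\begin{defn}
A \emph{coherent system} consists of an ultrafilter $\cU_D$ on the set of
$D$-blocks for each isomorphism type $D$ in $\cK$, such that $x\mapsto x\re E$
sends $\cU_D$ to $\cU_E$ whenever $E\sse D$. ``Almost every $D$-block'' refers to
$\cU_D$.
\end{defn}

For each $n$, almost every $D$-block has level greater than $n$, because $D$
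extends to a structure too large to embed into $\bsA_n$.

\begin{lem}\label{lem.uf}
For each $A\in\cR$ there is a coherent system such that, for every $D$, almost
every $D$-block lies in $A$.
\end{lem}

\begin{proof}
Consider the pairs $i=(m,\mathcal P)$, where $m<\om$ and $\mathcal P$ is a finite
family of sets of blocks. They form a directed set under the coordinatewise
order. Fix an ultrafilter on it containing every cone $\{i:i\ge i_0\}$; ``most
$i$'' refers to this ultrafilter. For each $i$, apply the Ramsey property once
for each substructure of $\bsA_m$, starting from a large enough term of $A$. This
gives an $\bsA_m$-block $z_i$ lying in $A$ such that isomorphic blocks inside
$z_i$ belong to the same members of $\mathcal P$.

Let $P$ be a set of $D$-blocks. For most $i$ there are $D$-blocks inside $z_i$,
and $P$ contains all or none of them. Put $P\in\cU_D$ if, for most $i$, it
contains all of them. This defines an ultrafilter concentrating on blocks lying
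in $A$. The system is coherent because a restriction of a block inside $z_i$ is
again inside $z_i$.
\end{proof}

Let $M$ be the disjoint union of the \Fraisse\ limits of the $\cK_j$, and let $G$
be the product of their automorphism groups. Up to isomorphism the finite
substructures of $M$ are the members of $\cK$, and every isomorphism between them
extends to a member of $G$. Write $G_Z$ for the pointwise stabilizer of $Z$. We
use (FA) only in the following form.

\begin{itemize}
\item[$(\dagger)$] If $Z\sse B\sse M$ are finite and $p\in B\setminus Z$, then
the $G_Z$-orbit of $p$ has a point $p'\notin B$ such that no related tuple from
$B\cup\{p'\}$ contains both $p'$ and a point of $B\setminus Z$.
\end{itemize}

To see this, work in the sort of $p$. After adding one new point to both $Z$ and
$B$, we may assume that $Z$ is nonempty. Amalgamate $B$ freely over $Z$ with a
copy $Z\cup\{p'\}$ of $Z\cup\{p\}$, and embed the result into $M$ over $B$.

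If $G$ acts on a set, a \emph{support} of an element $\xi$ is a finite $S\sse M$
such that $G_S$ fixes $\xi$.

\begin{lem}\label{lem.supp}
Let $G$ act on a set in which every element has a support. Then every element
$\xi$ has a least support $\supp\xi$. Two elements are equal if and only if they
have the same orbit and the same least support.
\end{lem}

\begin{proof}
Let $S$ and $S'$ support $\xi$, and let $p\in S\setminus S'$. We show that
$Z=S\setminus\{p\}$ supports $\xi$. It follows that a minimal support is
contained in every support.

Let $Q$ be the $G_Z$-orbit of $p$. For $\sigma\in G_Z$ put
$\xi_{\sigma p}=\sigma\xi$. This is well defined because $S$ supports $\xi$, and
$\sigma\xi_q=\xi_{\sigma q}$ for $q\in Q$ and $\sigma\in G_Z$. Call distinct
$q,q'\in Q$ a \emph{free pair} if no related tuple from $Z\cup\{q,q'\}$ contains
both. All free pairs $q<q'$ give the same structure over $Z$, so $G_Z$ acts
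transitively on the unordered free pairs.

By $(\dagger)$ over $Z\cup S'$, some $\sigma\in G_{Z\cup S'}$ makes
$\{p,\sigma p\}$ a free pair. Since $S'$ supports $\xi$, we have
$\xi_{\sigma p}=\xi_p$. Hence $\xi_q=\xi_{q'}$ for \emph{every} free pair. Now
let $q\in Q$ be arbitrary. By $(\dagger)$ over $Z$, with $B=Z\cup\{p,q\}$, some
$p'\in Q$ forms a free pair with each of $p$ and $q$. So
$\xi_q=\xi_{p'}=\xi_p=\xi$. Thus $Z$ supports $\xi$.

Finally, $\supp\sigma\xi=\sigma(\supp\xi)$ for all $\sigma\in G$. If this set
equals $\supp\xi$, then $\sigma$ fixes it pointwise, since $\sigma$ preserves
sorts and order. Then $\sigma\xi=\xi$.
\end{proof}

Now fix a coherent system and a set $\Lambda\supseteq\om$ of cardinality
$\mathfrak c$. A \emph{block function} is a map from the set of $D$-blocks into
$\Lambda$, for some $D\in\cK$. Consider the pairs $(D,g)$ where $D\sse M$ is
finite and $g$ is a block function on the $D$-blocks. Identify $(D,g)$ with
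$(E,h)$ if
\[
g(z\re D)=h(z\re E)\quad\text{for almost every $B$-block $z$,}
\]
where $B$ is a finite subset of $M$ containing $D\cup E$. By coherence the choice
of $B$ does not matter, so this is an equivalence relation. The class $[D,g]$ is
called a \emph{germ}. The group $G$ acts on germs by $\sigma[D,g]=[\sigma D,g]$,
and $D$ is a support of $[D,g]$. There are only countably many blocks, hence at
most $\mathfrak c$ germs. So we may assign to the orbits of germs distinct
\emph{codes} in $\Lambda\setminus\om$.

\begin{defn}
Let $g$ be a block function on the $D$-blocks, where $D\sse M$. Define a label
$\lambda(g)\in\Lambda$ and a projection $\pi_g$ as follows.
\begin{enumerate}
\item If $g$ is almost everywhere equal to a constant, then $\lambda(g)$ is that
constant and $\pi_g(x)=\langle\rangle$.
\item Otherwise, $\lambda(g)$ is the code of the orbit of $[D,g]$, and
$\pi_g(x)=x\re\supp[D,g]$.
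\end{enumerate}
As $G$ is transitive on the copies of $D$ in $M$, neither depends on the copy
chosen.
\end{defn}

Call a block $z$ \emph{faithful} to block functions $g,h$ if, for all blocks
$x\in\operatorname{dom}g$ and $y\in\operatorname{dom}h$ inside $z$,
\begin{equation}\label{eq.faithful}
g(x)=h(y)\quad\Longleftrightarrow\quad
\lambda(g)=\lambda(h)\ \text{ and }\ \pi_g(x)=\pi_h(y).
\end{equation}

\begin{prop}\label{prop.compare}
For any block functions $g,h$ and any $B\in\cK$, almost every $B$-block is
faithful to $g,h$.
\end{prop}

\begin{proof}
Take $B\sse M$. There are finitely many pairs $D,E\sse B$ such that $g$ is
defined on $D$-blocks and $h$ on $E$-blocks. So almost every $B$-block $z$
satisfies, for all these pairs,
\[
g(z\re D)=h(z\re E)\quad\Longleftrightarrow\quad[D,g]=[E,h].
\]
It remains to see that, for $x=z\re D$ and $y=z\re E$, the right side of
\eqref{eq.faithful} is equivalent to $[D,g]=[E,h]$. If one of the functions is
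almost everywhere constant, both statements say that the other is almost
everywhere equal to the same constant. Otherwise the right side of
\eqref{eq.faithful} says that the two germs have the same orbit and the same
least support, and Lemma \ref{lem.supp} applies.
\end{proof}

The Erd\H{o}s-Rado theorem for products \cite[Theorem 31]{DMT} is the case $g=h$.
It is not needed later.

\begin{cor}\label{cor.ER}
For $D\sse B$ in $\cK$ there is an $n$ with the following property. For every
equivalence relation on the copies of $D$ in $\bsA_n$, there are $I\sse D$ and a
copy $B'$ of $B$ in $\bsA_n$ such that two copies of $D$ in $B'$ are equivalent
exactly when they agree at the positions in $I$.
\end{cor}

\begin{proof}
Otherwise choose a counterexample for each $n$, and a function $g$ on the
$D$-blocks which induces the $n$-th counterexample at level $n$. Any $B$-block
faithful to $g,g$ gives a contradiction, with $I=\emptyset$ if $\pi_g$ is
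trivial.
\end{proof}

\section{The Ramsey-classification theorem}\label{sec.canon}

\begin{thm}\label{thm.main}
Let $1\le J\le\om$, and let $\cR$ be the space given by a generating sequence for
\Fraisse\ classes $\cK_j$, $j\in J$, of finite ordered relational structures with
the Ramsey property and the OPFAP, or merely \textup{(FA)}. For every $A\in\cR$,
every front $\cF$ on $[\emptyset,A]$ and every equivalence relation $R$ on $\cF$,
there is a $C\le A$ such that $R$ is canonical on $\cF|C$.
\end{thm}

\begin{proof}
Let $f:\cF\to\om$ induce $R$, and use a coherent system concentrating on $A$, as
given by Lemma \ref{lem.uf}. Let $T$ be the tree of those $s\in\AR|A$ which have
no proper initial segment in $\cF$. Since $\cF$ is a front, $T$ has no infinite
branch. So we can define $v:T\to\Lambda$ by recursion from the leaves:
\[
v(s)=\begin{cases}
f(s)&\text{if }s\in\cF,\\
\lambda(g_s),\ \text{ where }g_s(x)=v(s\cat x),&\text{if }s\notin\cF.
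\end{cases}
\]
Here $x$ ranges over the $\bsA_{|s|}$-blocks lying in $A$ above $s$. These are
almost all $\bsA_{|s|}$-blocks, and we let $g_s$ be $0$ on the others. Put
$\pi_s=\pi_{g_s}$. For $s\in T$, let $\vp(s)$ list the values
$\pi_{r_i(s)}(s(i))$, $i<|s|$, other than $\langle\rangle$. Let $c_s$ be the
constant function with value $v(s)$ on the $\emptyset$-blocks.

Choose $C$ one term at a time. Only finitely many $s\in T$ lie in $r_k(C)$. By
Proposition \ref{prop.compare}, there is an $\bsA_k$-block $C(k)$, lying in $A$
above $r_k(C)$, which is faithful to every pair drawn from the corresponding
functions $g_s$ and $c_s$.

\begin{clm}
For all $s,t\in T|C$, we have $v(s)=v(t)$ if and only if $\vp(s)=\vp(t)$.
\end{clm}

\begin{proof}
Let $s_k$ be the longest initial segment of $s$ lying in $r_k(C)$. If $s$ has a
term inside $C(k)$, call it $x$ and let $g=g_{s_k}$. If not, let
$x=C(k)\re\emptyset$ and $g=c_{s_k}$. In both cases
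\[
v(s_{k+1})=g(x),\qquad v(s_k)=\lambda(g),\qquad
\vp(s_{k+1})=\vp(s_k)\cat\pi_g(x),
\]
where appending $\langle\rangle$ does nothing. Define $t_k$, $y$ and $h$ from $t$
in the same way. Since $C(k)$ is faithful to $g,h$,
\[
v(s_{k+1})=v(t_{k+1})\quad\Longleftrightarrow\quad
v(s_k)=v(t_k)\ \text{ and }\ \pi_g(x)=\pi_h(y).
\]
The same equivalence holds with $\vp$ in place of $v$, because nontrivial
projections record levels. As $s_0=t_0$ is empty, induction shows that
$v(s_k)=v(t_k)$ if and only if $\vp(s_k)=\vp(t_k)$. Now take $k$ large.
\end{proof}

Since $v=f$ on $\cF|C$, the inner map $\vp$ represents $R$ there. Suppose that
$b,c\in\cF|C$ and $\vp(c)$ is a proper initial segment of $\vp(b)$. Then
$\vp(c)=\vp(s)$ for a proper initial segment $s$ of $b$ with $\pi_s$ nontrivial.
By the Claim, $v(s)=v(c)\in\om$. But $v(s)$ is the code of an orbit, so it is not
in $\om$. Therefore $\vp$ is Nash-Williams.
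\end{proof}

\section{Tukey reductions from selective Ramsey filters}\label{sec.red}

We turn to the applications. For downward directed orders $P$ and $Q$, we have
$Q\le_TP$ if there is a \emph{convergent} map $h:P\to Q$, meaning that for each
$q$ there is a $p$ with $h(p')\le q$ for all $p'\le p$. Ultrafilters are ordered
by inclusion, and from now on are nonprincipal with countable base sets.

A filter $\cC$ on $(\cR,\le)$ is \emph{Ramsey} if, for each $n$, every
$2$-coloring of $\AR_n$ is constant on $\AR_n|X$ for some $X\in\cC$. It is
\emph{selective} if for any $X_k\in\cC$, $k<\om$, there is an $X\in\cC$ such that
$X(l)$ lies in $X_k$ whenever $l\ge k$. In \cite{DMT}, selectivity of Ramsey
filters is quoted from Mijares \cite[Lemma 3.8]{Mi}. We do not reprove that
implication, and instead fix a filter $\cC$ with both properties.

\begin{lem}\label{lem.diag}
\begin{enumerate}
\item Given $X_u\in\cC$ for each string $u$, there is a $C\in\cC$ such that
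whenever $u$ lies in $C$, all terms of $C$ above $u$ lie in $X_u$.
\item For each $D$, the sets of $D$-blocks lying in $X$, for $X\in\cC$, generate
a p-point $\cU_D$. These p-points form a coherent system.
\item If $A\in\cC$ and this system is used, then $C$ in the proof of Theorem
\ref{thm.main} can be chosen in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are finitely many strings with a given last level. So selectivity gives
a $Y\le X_\emptyset$ in $\cC$ and, for each $n$, a number $n^*$ such that the
terms of $Y$ of level at least $n^*$ lie in $X_u$ for all $u$ with last level
$n$. Color a member of $\AR_2$ with levels $n<m$ according to whether $m\ge n^*$,
and take a homogeneous $C\le Y$ in $\cC$. Then $m\ge n^*$ for all levels $n<m$ of
$C$, as required.

(2) Coloring $\AR_1$ shows that the sets of levels of members of $\cC$ generate a
nonprincipal ultrafilter. Let $P$ be a set of $D$-blocks. Call a block
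\emph{pure} if $P$ contains all or none of the $D$-blocks inside it. Color
$\AR_{k+1}$ by the purity of the last term. By the Ramsey property of $\cK$, a
homogeneous member of $\cC$ has the color ``pure''. Shrinking it to avoid its
first $k$ levels, we get an $X_k\in\cC$ in which every $\bsA_k$-block is pure.
Selectivity gives an $X\in\cC$ all of whose terms are pure. After its set of
levels is shrunk, $P$ contains all or none of the $D$-blocks lying in $X$. So
$\cU_D$ is an ultrafilter. Coherence is immediate. Selectivity makes $\cU_D$ a
p-point, as each level carries finitely many blocks.

(3) The only demand on $C(k)$ is that it belong to a member of $\cU_{\bsA_k}$
determined by $r_k(C)$. Apply (1).
\end{proof}

We use this coherent system from now on. The next lemma is the standard rank
argument.

\begin{lem}\label{lem.rank}
Let $T$ be a tree of strings such that, for each nonterminal $u\in T$, all blocks
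$x$ with $u\cat x\in T$ have the same isomorphism type $D_u$. Let $P$ be a set of
terminal nodes such that $P|X\ne\emptyset$ for all $X\in\cC$. Then for some
$X\in\cC$, the tree $T|X$ has no infinite branch, and every terminal node of $T$
lying in $X$ belongs to $P$.
\end{lem}

\begin{proof}
Give rank $0$ to the members of $P$. Recursively, a nonterminal $u$ has rank at
most $\alpha$ if $u\cat x$ is a node of rank less than $\alpha$ for almost every
$D_u$-block $x$. If a nonterminal $u$ receives no rank, then for almost every $x$
the string $u\cat x$ is not a ranked node. Lemma \ref{lem.diag} gives an
$X\in\cC$ such that, in $T|X$, successors of ranked nodes have smaller rank and
successors of unranked nodes are unranked. Since $P|X\ne\emptyset$, the root is
ranked. Both conclusions follow.
\end{proof}

Let $\Theta$ be the set of isomorphism types of one-point members of $\cK$. For a
structure or string $u$, let $\theta(u)\sse\Theta$ be the set of types of its
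points. For $S\sse\Theta$ and a sequence of blocks $X$, form $X_S$ by deleting
the points whose types are outside $S$, keeping all levels. Order
$\cC_S=\{X_S:X\in\cC\}$ by ``lies in''. Then $\cC_\Theta=\cC$, and
$\cC_S\le_T\cC_{S'}$ whenever $S\sse S'$.

\begin{prop}\label{prop.rep}
Let $\cV\le_T\cC_S$ be an ultrafilter on $\om$. There is a set $\Phi$ of nonempty
strings $u$ with $\theta(u)\sse S$ such that the sets $\Phi|X$, $X\in\cC$,
generate an ultrafilter isomorphic to $\cV$. If $\cV$ is a p-point, then
$\cV\cong\cU_D$ for some $D$ with $\theta(D)\sse S$.
\end{prop}

\begin{proof}
Let $h:\cC_S\to\cV$ be convergent. Replacing $h(p)$ by $\bigcup_{p'\le p}h(p')$,
we may assume that $h$ is monotone. Say that $s\in\AR$ \emph{secures} $m$ if
$m\in h(Y_S)$ for every $Y\in\cC$ in which $s_S$ lies. For each $m\le|s|$ not
secured by $s$, choose a witness $Y^{s,m}$, and take $X_s\in\cC$ below these
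finitely many witnesses. Let $A$ be given by Lemma \ref{lem.diag}(1). If $X\le A$
is in $\cC$ and $m\in h(X_S)$, then $s=r_m(X)$ secures $m$. For otherwise $X_S$
would lie in $Y^{s,m}$, contradicting monotonicity.

Let $\cF$ consist of those $s\in\AR$ which secure some number while no proper
initial segment does, and let $f(s)$ be the least number secured. Apply Lemma
\ref{lem.rank}, with $P=\cF$, to the tree of members of $\AR$ having no proper
initial segment in $\cF$. After shrinking $A$ within $\cC$, we find that $\cF$ is
a front on $[\emptyset,A]$. For $X\in\cC$ we have
$\emptyset\ne f[\cF|X]\sse h(X_S)$. So the sets $f[\cF|X]$ generate a proper
filter containing $\cV$, which must be $\cV$.

Run the proof of Theorem \ref{thm.main} for $f$, with $C\in\cC$, and let
$\Phi=\vp[\cF|C]$. Whether $s\in\cF$, and the value $f(s)$, depend only on $s_S$.
By recursion on $T$, so does $v(s)$. Hence the germ of $g_s$ is supported by the
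points with types in $S$, and $\theta(u)\sse S$ for all $u\in\Phi$. The bijection
$f(b)\mapsto\vp(b)$ carries $\cV$ to the ultrafilter $\cW$ on $\Phi$ generated by
the sets $\vp[\cF|X]$, for $X\le C$ in $\cC$. In particular, $\Phi|X\in\cW$ for
all $X\in\cC$.

Consider the tree of initial segments of members of $\Phi$. As $\vp$ is
Nash-Williams, its terminal nodes are exactly the members of $\Phi$, and as
$\Phi$ is infinite they are nonempty. Each node $u\cat y$ has $u=\vp(s)$ and
$y=\pi_s(x)$ for some $s\in T|C$ with $\pi_s$ nontrivial. By the Claim, $u$
determines $v(s)$, hence the orbit of the germ of $g_s$, hence the isomorphism
type of $y$. So Lemma \ref{lem.rank} applies to every $P\in\cW$ and gives an
$X\in\cC$ with $\Phi|X\sse P$. This proves the first assertion.

Suppose that $\cV$ is a p-point. The map sending a string to its first level is
not constant on any member of $\cW$, so it is finite-to-one on some $\vp[\cF|X]$.
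If a member of this set had two or more terms, there would be an $s\in T|X$ with
$\vp(s)$ of length one and $\pi_s$ nontrivial. Extending $s$ into $\cF|X$ through
next blocks of different levels would give infinitely many values of $\vp$ with
the same first term, a contradiction. So $\cW$ concentrates on strings of length
one. Their terms have a single isomorphism type $D$, and thus $\cW\cong\cU_D$.
\end{proof}

\section{Initial Tukey and Rudin-Keisler structures}\label{sec.init}

\begin{thm}\label{thm.tukey}
Let $\cC$ be a selective Ramsey filter on a space $\cR$ as in Theorem
\ref{thm.main}.
\begin{enumerate}
\item Up to isomorphism, the p-points Tukey reducible to $\cC$ are the $\cU_D$,
$D\in\cK$. Moreover, $\cU_E\le_{RK}\cU_D$ if and only if $E$ embeds into $D$.
\item $\cU_E\le_T\cU_D$ if and only if $\theta(E)\sse\theta(D)$. So the Tukey
types of these p-points are ordered as $([\Theta]^{<\om},\sse)$.
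\item If $\Theta$ is finite, then the Tukey types of all ultrafilters Tukey
reducible to $\cC$ are ordered as $\mathcal P(\Theta)$.
\end{enumerate}
\end{thm}

The Tukey types are identified by the following lemma.

\begin{lem}\label{lem.type}
Let $\Phi$ be a set of nonempty strings $u$, all with $\theta(u)=S$, such that
the sets $\Phi|X$, $X\in\cC$, generate an ultrafilter $\cW$. Then
$\cW\equiv_T\cC_S$. In particular, $\cU_D\equiv_T\cC_{\theta(D)}$.
\end{lem}

\begin{proof}
The map $X_S\mapsto\Phi|X$ is well defined and convergent. Conversely, let
$P\in\cW$, and let $\tau$ be the empty structure or a member of $S$. Since
$P|X\ne\emptyset$ for all $X\in\cC$, almost every $\tau$-block lies in some
member of $P$. As $S$ is finite, there is a $Y^P\in\cC$ such that, for each such
$\tau$, every $\tau$-block lying in $Y^P$ lies in a member of $P$. If
$P\sse\Phi|X$, then $(Y^P)_S$ lies in $X_S$. So $P\mapsto(Y^P)_S$ is convergent.
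\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.tukey}]
(1) The first assertion follows from Proposition \ref{prop.rep} and Lemma
\ref{lem.type}. If $E$ embeds into $D$, then $\cU_E\le_{RK}\cU_D$ by coherence.

Conversely, let $\rho$ send $\cU_D$ to $\cU_E$. Let $h$ be an injection of the
$E$-blocks into $\om$, and let $g=h\circ\rho$. Neither $g$ nor $h$ is almost
everywhere constant. Since $h$ is injective, $\sigma$ fixes $[E,h]$ only if
$\sigma E=E$. By $(\dagger)$ this forces $\supp[E,h]=E$, so $\pi_h$ is the
identity. By Lemma \ref{lem.diag} there is an $X\in\cC$ such that each $X(k)$ is
faithful to $g,h$, and no value of $g$ or $h$ inside $X(k)$ is taken by either
function inside an earlier term. Choose a $D$-block $x$ such that both $x$ and
$y=\rho(x)$ lie in $X$. Then $g(x)=h(y)$, so $x$ and $y$ are inside the same term
of $X$. By \eqref{eq.faithful}, $y=\pi_g(x)$ is inside $x$. Thus $E$ embeds into
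$D$.

(2) If $\theta(E)\sse\theta(D)$, apply Lemma \ref{lem.type}. If
$\cU_E\le_T\cU_D\equiv_T\cC_{\theta(D)}$, then Proposition \ref{prop.rep} gives
$\cU_E\cong\cU_{D'}$ with $\theta(D')\sse\theta(D)$, and $E$ embeds into $D'$ by
(1). Every finite subset of $\Theta$ is $\theta(D)$ for some finite $D\sse M$.

(3) Represent a given ultrafilter on a set $\Phi$ by Proposition \ref{prop.rep}.
Since $\Theta$ is finite, we may shrink $\Phi$ to a member of the ultrafilter on
which $\theta$ is constant. Now use Lemma \ref{lem.type} and (2).
\end{proof}

We end by comparing this with the statement in \cite{DMT}.

\begin{example}
Suppose that each $\cK_j$ has just one structure of size one, as do the linear
orders and the ordered $K_n$-free graphs. Then $\Theta$ may be identified with
$J$, and Theorem \ref{thm.tukey} gives the structures $\mathcal P(J)$ and
$[J]^{<\om}$ of \cite[Theorem 60]{DMT}. This covers the hypercube spaces and the
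spaces for arrow ultrafilters studied there.
\end{example}

\begin{example}\label{ex.two}
Let $J=1$, and let $\cK_0$ be the class of finite linear orders with a unary
predicate. It has the OPFAP. It also has the Ramsey property: order $n\times2$
lexicographically, let the second coordinate give the predicate, and apply
Ramsey's Theorem to the first coordinate. Here $|\Theta|=2$, so there are four
Tukey types of ultrafilters below $\cC$, although $\mathcal P(J)$ has two
elements. Thus \cite[Theorem 60]{DMT} must be read either with $\Theta$ in place
of $J$ or under the assumption of the previous example. Theorem \ref{thm.main}
needs no such assumption.
\end{example}

\begin{thebibliography}{99}

\bibitem{Co} G. Conant, \emph{An axiomatic approach to free amalgamation},
J. Symb. Log. \textbf{82} (2017), 648--671.

\bibitem{DMT} N. Dobrinen, J. G. Mijares and T. Trujillo, \emph{Topological
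Ramsey spaces from Fra\"{\i}ss\'e classes, Ramsey-classification theorems, and
initial structures in the Tukey types of p-points}, Arch. Math. Logic \textbf{56}
(2017), 733--782; arXiv:1401.8105.

\bibitem{DT11} N. Dobrinen and S. Todorcevic, \emph{Tukey types of ultrafilters},
Illinois J. Math. \textbf{55} (2011), 907--951.

\bibitem{DT14} N. Dobrinen and S. Todorcevic, \emph{A new class of
Ramsey-classification theorems and their application in the Tukey theory of
ultrafilters, Part 1}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1659--1684.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A combinatorial theorem},
J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{Je} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{KPT} A. S. Kechris, V. G. Pestov and S. Todorcevic,
\emph{Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of
automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

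\bibitem{MT} D. Macpherson and K. Tent, \emph{Simplicity of some automorphism
groups}, J. Algebra \textbf{342} (2011), 40--52.

\bibitem{Ma} D. Ma\v{s}ulovi\'c, \emph{Canonizing structural Ramsey theorems},
arXiv:1712.02518.

\bibitem{Mi} J. G. Mijares, \emph{A notion of selective ultrafilter corresponding
to topological Ramsey spaces}, Math. Log. Q. \textbf{53} (2007), 255--267.

\bibitem{PV1} H. J. Pr\"omel and B. Voigt, \emph{Canonical forms of
Borel-measurable mappings $\Delta:[\om]^\om\to\mathbb R$}, J. Combin. Theory
Ser. A \textbf{40} (1985), 409--417.

\bibitem{PV2} H. J. Pr\"omel and B. Voigt, \emph{Canonizing Ramsey theorems for
finite graphs and hypergraphs}, Discrete Math. \textbf{54} (1985), 49--59.

\bibitem{PR} P. Pudl\'ak and V. R\"odl, \emph{Partition theorems for systems of
finite subsets of integers}, Discrete Math. \textbf{39} (1982), 67--73.

\bibitem{RT} D. Raghavan and S. Todorcevic, \emph{Cofinal types of ultrafilters},
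Ann. Pure Appl. Logic \textbf{163} (2012), 185--199.

\bibitem{To} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Princeton
University Press, 2010.

\bibitem{Vl} D. Vlitas, \emph{An abstract approach in canonizing topological
Ramsey spaces}, arXiv:1701.07566.

\bibitem{Zu} A. Zucker, \emph{Topological dynamics of automorphism groups,
ultrafilter combinatorics, and the Generic Point Problem}, Trans. Amer. Math.
Soc. \textbf{368} (2016), 6715--6740.

\end{thebibliography}

\end{document}
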